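\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Rational curves on certain isotrivial elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D25; Secondary 11G05}
\keywords{Elliptic surfaces, base change, non-torsion sections}

\begin{abstract}
Let $\E_f:y^2=x^3+f(t)x$, where $f\in\Q[t]$ has degree between one and
four. Ulas proved that $\E_f$ acquires a non-torsion section after a
rational base change if $\deg f\leq 3$, or if $\deg f=4$ and some fibre
has positive rank. We give a short elementary proof, which needs no
fibre of positive rank and applies whenever $f\neq a(t-\alpha)^4$.
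Unless $f$ is a constant times a square, the section is read off from
the Taylor expansion of $\sqrt{|f|}$. We obtain the same conclusion for
$\E^g:y^2=x^3+g(t)$, where $g\neq(t-\alpha)^6$ is any monic sextic.
\end{abstract}

\maketitle

\section{Introduction}

Consider an elliptic surface
\begin{equation*}
\E:\;y^2=x^3+A(t)x+B(t),\qquad A,\,B\in\Q[t].
\end{equation*}
A \emph{rational base change} is a substitution $t=\phi(u)$ with
$\phi\in\Q(u)\setminus\Q$. A \emph{section} of the resulting surface is
a $\Q(u)$-point of the elliptic curve $y^2=x^3+A(\phi)x+B(\phi)$. We
want to choose $\phi$ so that some section has infinite order.

For $\E_f:y^2=x^3+f(t)x$, where $f$ has at least two distinct roots,
Ulas \cite[Theorem 2.1]{Ul} showed that this can be done when
$\deg f\leq3$, and when $\deg f=4$ and some fibre over $\Q$ has
infinitely many rational points. He solves two systems of equations in
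undetermined coefficients on an auxiliary surface. A third computation
\cite[Theorem 2.2]{Ul} deals with quartics that are not even. Later
Desjardins \cite[Theorem 1.1]{De} obtained the Zariski density of
$\E_f(\Q)$ with no hypothesis on the fibres, and a recent result of Gao
\cite[Corollary 4]{Ga} shows that $\E_f$ is unirational over $\Q$. Both
rely on unirationality theorems for del Pezzo surfaces, such as that
of \cite{STV}.

Section 2 contains a direct proof of Ulas's theorem, with the hypothesis
on the fibres removed. This stronger statement can also be deduced from
Gao's result, so our contribution is the proof. It uses Fermat's method
of making a quartic into a square \cite[Chapter XXII]{Di}. Ulas applies
that method at $t=\infty$ in \cite[Theorem 2.2]{Ul}, where it fails for
even $f$. We apply it at a point of our choice, and observe that it fails
only where the third derivative of $\sqrt{|f|}$ vanishes. The same
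freedom appears in geometric form in Gao's proof, where a double cover
of the surface is twisted so that a chosen rational point lifts to it.
In our coordinates that cover is $x=az^2$.

Section 3, which is not needed for the theorem on $\E_f$, treats
$\E^g:y^2=x^3+g(t)$ for a monic sextic $g$. The result there contains
\cite[Theorems 3.1 and 3.2]{Ul} and makes no use of Faltings's theorem.
Of the three substitutions involved, the first is an instance of a
construction of Jabara \cite[Theorem C]{Ja} and of Salgado and van Luijk
\cite{SvL}; for Jabara's work we rely on the account in
\cite[Remark 2.7]{SvL}. The other two come from
\cite[Theorem 3.1 and Corollary 4.4]{Ul}. We verify them directly and
check that together they leave out only $g=(t-\alpha)^6$.

\section{Rational curves on $\E_f:y^2=x^3+f(t)x$}

We begin with a standard test for infinite order. Let
$F\in\Q(u)^{*}$, and let $P=(x,y)$ be a $\Q(u)$-point of $y^2=x^3+Fx$.
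Then
\begin{equation}\label{test4}
x^2/F\ \text{is non-constant}\quad\Longrightarrow\quad
P\ \text{has infinite order}.
\end{equation}
Indeed, if $\delta^4=F$, then $(X,Y)=(x/\delta^2,\,y/\delta^3)$ defines
an isomorphism onto the elliptic curve $Y^2=X^3+X$. This curve is
defined over $\Q$, so the coordinates of its torsion points are
algebraic numbers. Hence, if $P$ is torsion, the rational function
$x^2/F=X^2$ is algebraic over $\Q$, and so constant.

\begin{thm}\label{main}
Let $f\in\Q[t]$ with $1\leq\deg f\leq4$, and suppose that $f$ is not of
the form $a(t-\alpha)^4$. Then $\E_{f\circ\phi}$ has a non-torsion
section for some rational base change $t=\phi(u)$.
\end{thm}

\begin{proof}
\emph{Case 1: $f$ is not a constant times a square in $\Q[t]$.}

Put $h=\sqrt{|f|}$ on an open real interval where $f$ has no zero. If
$h'''$ vanished identically, then $h$ would be a polynomial and
$f=\pm h^2$. This is excluded, because a monic polynomial whose square
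lies in $\Q[t]$ lies in $\Q[t]$ itself (compare coefficients from the
top). So $h'''\neq0$ at some rational point of the interval, and we
translate this point to $t=0$.

Let $a=f(0)\neq0$. The Taylor series of $\sqrt{f/a}=h/h(0)$ has rational
coefficients. It has the form $Q(t)+\gamma t^3+\cdots$, with
$\deg Q\leq2$, $Q(0)=1$ and $\gamma\neq0$. Squaring it, and noting that
$\deg(f-aQ^2)\leq4$, we get
\begin{equation*}
f(t)=aQ(t)^2+ct^3+dt^4,\qquad c=2a\gamma\neq0,\quad d\in\Q.
\end{equation*}
Now put
\begin{equation}\label{curve}
t=-\frac{c}{d+a^2u^4},\qquad x=au^2t^2,\qquad y=aut\,Q(t).
\end{equation}
Then $t$ is non-constant and
\begin{equation*}
x^2+f(t)=aQ(t)^2+t^3\bigl(c+(d+a^2u^4)t\bigr)=aQ(t)^2.
\end{equation*}
Multiplying by $x$ gives $x^3+f(t)x=y^2$. As $u\to\infty$ we have
$t\to0$, $x\to0$ and $f(t)\to a$. Thus the nonzero function $x^2/f(t)$
tends to $0$. It is therefore non-constant, and \eqref{test4} applies.

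\medskip

\emph{Case 2: $f=aq^2$, with $a\in\Q^{*}$ and $q\in\Q[t]$ monic.}

It is enough to find $t,z,w\in\Q(u)$, with $t$ and $z$ non-constant,
such that
\begin{equation}\label{square}
q(t)\,w^2=z^4+a.
\end{equation}
For then $x=z^2q(t)$ and $y=zw\,q(t)^2$ satisfy
$x^3+f(t)x=z^2q(t)^3(z^4+a)=y^2$, and $x^2/f(t)=z^4/a$ is non-constant.

After a translation, either $q=t$, or $q=t^2-D$ with $D\neq0$. If $q=t$,
take $(t,z,w)=(u^4+a,\,u,\,1)$. If $q=t^2-D$, the substitution
$t=(z^2+D/2)/w$ turns \eqref{square} into
\begin{equation*}
w^2-z^2=\frac{D}{4}-\frac{a}{D}=:4m.
\end{equation*}
Take $w=u+m/u$ and $z=u-m/u$. Both $z$ and $t$ have a pole at
$u=\infty$, so they are non-constant.
\end{proof}

\begin{rem}
Theorem \ref{main} contains both parts of \cite[Theorem 2.1]{Ul}, as
well as \cite[Theorem 2.2]{Ul}, since the polynomials $a(t-\alpha)^4$
are excluded there too. For such a polynomial all smooth fibres over
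$\Q$ are isomorphic to $y^2=x^3+ax$. If this curve has a rational point
$(x_0,y_0)$ of infinite order, then
$(x_0(t-\alpha)^2,\,y_0(t-\alpha)^3)$ is already a non-torsion section.
\end{rem}

The next statement includes \cite[Conjecture 2.5]{Ul} for non-split
surfaces.

\begin{cor}\label{fibres}
For $f$ as in Theorem \ref{main}, there are infinitely many $t_0\in\Q$
such that $y^2=x^3+f(t_0)x$ is an elliptic curve of positive rank over
$\Q$.
\end{cor}

\begin{proof}
For all but finitely many $u_0\in\Q$, the section constructed above
specializes to a rational point on a smooth fibre. If that point is
torsion, the isomorphism used for \eqref{test4} sends it to a torsion
point of $Y^2=X^3+X$ of degree at most $4$ over $\Q$. There are only
finitely many of these, since torsion points have bounded height, and
points of bounded height and degree are finite in number
\cite[VIII.9.3 and VIII.5.11]{Si}. As $x^2/f(\phi)$ is non-constant,
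this happens for only finitely many $u_0$. The remaining $u_0$ give
infinitely many values $t_0=\phi(u_0)$.
\end{proof}

\begin{exam}
Take the even quartic $f(t)=2t^4-1$ and expand it at $t=1$:
\begin{equation*}
f(1+s)=(1+4s-2s^2)^2+24s^3-2s^4.
\end{equation*}
With $s=24/(2-u^4)$, formula \eqref{curve} gives the base change $t=1+s$
and the non-torsion section $\bigl(u^2s^2,\;us(1+4s-2s^2)\bigr)$.
\end{exam}

\section{Rational curves on $\E^g:y^2=x^3+g(t)$}

Let $F\in\Q(u)^{*}$, and let $P=(x,y)$ be a $\Q(u)$-point of
$y^2=x^3+F$. The argument for \eqref{test4}, with $\delta^6=F$ and the
curve $Y^2=X^3+1$, gives
\begin{equation}\label{test6}
x^3/F\ \text{is non-constant}\quad\Longrightarrow\quad
P\ \text{has infinite order}.
\end{equation}

\begin{thm}\label{sextic}
Let $g\in\Q[t]$ be monic of degree six and not of the form
$(t-\alpha)^6$. Then $\E^{g\circ\chi}$ has a non-torsion section for
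some rational base change $t=\chi(u)$.
\end{thm}

\begin{proof}
After a translation we can write
\begin{equation*}
g(t)=(t^3+at+b)^2+ct^2+dt+e,
\end{equation*}
with $a,b,c,d,e\in\Q$ not all zero. In each case below we give
$x,y\in\Q(u)[t]$ such that $R=y^2-x^3-g(t)$ has degree one in $t$, and
we let $t=\chi(u)$ be the root of $R$. We then check that $\chi$ has a
pole and that $x^3/g$ is non-constant. By \eqref{test6} this suffices.

\medskip

\emph{Case 1: $(a,c,d)\neq(0,0,0)$.} For $x=ut-c/(3u^2)$ and
$y=t^3+at+b+u^3/2$ we have
\begin{equation*}
R=\Bigl(au^3-d-\frac{c^2}{3u^3}\Bigr)t
+\frac{u^6}{4}+bu^3-e+\frac{c^3}{27u^6}.
\end{equation*}
At $u=\infty$ the root $t$ has a pole of order $n\geq3$, and $x$ has a
pole of order $n+1$. So $x^3/g$ has a zero of exact order $3n-3>0$.

\medskip

\emph{Case 2: $a=c=d=0$ and $b\neq0$.} Put $p=b/(3u)$ and
$q=(27u^4+p^2)/(6u)$. For $x=3u^2-t^2$ and $y=3ut^2+pt-q$ we have
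\begin{equation*}
R=-2pq\,t+q^2-27u^6-b^2-e.
\end{equation*}
As $u\to\infty$ we have $2pq\sim3bu^2$ and $q^2-27u^6\sim-27u^6/4$.
Hence $t$ has a pole of order $4$ and $y$ has a pole of order $9$. So
$x^3/g+1=y^2/g$ has a zero of exact order $6$.

\medskip

\emph{Case 3: $g=t^6+e$ with $e\neq0$.} For $x=2(t^2+3ut+3u^2)$ and
$y=3(t^3+4ut^2+8u^2t+4u^3)$ we have
\begin{equation*}
R=-72u^5(t+u)-e.
\end{equation*}
At $u=0$ the root $t$ has a pole of order $5$, and
$x^3-8g\sim72ut^5$. So $x^3/g-8\sim72u/t$ has a zero of exact order $6$.
\end{proof}

\begin{cor}\label{fibres6}
For $g$ as in Theorem \ref{sextic}, there are infinitely many $t_0\in\Q$
such that $y^2=x^3+g(t_0)$ is an elliptic curve of positive rank over
$\Q$.
\end{cor}

\begin{proof}
Repeat the proof of Corollary \ref{fibres}, using the non-constant
function $x^3/g(\chi)$ and the torsion points of degree at most $6$ on
$Y^2=X^3+1$.
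\end{proof}

\begin{rem}
For $g=(t-\alpha)^6$ the surface splits, a case set aside in \cite{Ul}.
Thus Theorem \ref{sextic} contains \cite[Theorem 3.1]{Ul} and answers
\cite[Question 3.7]{Ul}. Corollary \ref{fibres6} contains
\cite[Theorem 3.2]{Ul} and the non-split case of
\cite[Conjecture 3.6]{Ul}.
\end{rem}

\end{document}
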